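\documentclass[aps,floats]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\E}{{\mathbb E}}
\newcommand{\Prob}{{\mathbb P}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\F}{{\cal F}}
\newcommand{\bC}{{\bf C}}
\newcommand{\wick}[1]{{:}#1{:}}

\begin{document}

\title{Joint large deviations of the composite operators of fractional Gaussian fields \\
and the transition between the anomalous speed and the volume speed}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For the fractional Gaussian field of Hurst exponent $H<0$ in dimension $d$, we study jointly the spatial averages over a volume $R^d$ of the finite parts $\phi_1,\dots,\phi_n$ of the composite operators. The order $n$ is any even integer, and $H$ is arbitrary in the region $-\frac{d}{2n}<H<0$ where these operators exist. The anomalous speed $R^{2|H|}$ governs only the values whose Hankel matrix is positive semi-definite. All other values are governed by a large deviation principle at the volume speed $R^d$. Its rate function is convex and lies between two constant multiples of an explicit function built from Hermite polynomials. For a single polynomial observable, the speed changes at the classical minimum of the polynomial, and we obtain the critical behavior there, with a closed-form amplitude for non-degenerate minima. The main tool is a converse of the Gaussian variational principle that holds uniformly over polynomials and in every volume.
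\end{abstract}

\maketitle

\section{Introduction}

Long-ranged correlations make some fluctuations of spatial averages much more likely than the usual volume law predicts. This paper determines which joint fluctuations of the composite operators of a fractional Gaussian field are of this type, and analyzes the cost of all the others.

\subsection{Spatial averages of the composite operators}

Let $\phi$ be the centered Gaussian field on $\R^d$ with correlation operator $\bC=(-\Delta)^{-\frac d2-H}$. Its kernel is $\kappa|x-y|^{2H}$ and its spectral density is $|k|^{-d-2H}$. The finite part $\phi_j$ of the composite operator $\phi^j$, also called its Wick power, exists for $j|H|<d/2$ \cite{DM,Taqqu,Monthus}. Throughout the paper $n\ge2$ is even and
\begin{equation}
-\frac{d}{2n}<H<0,\qquad \alpha\equiv d+2H\in\Big]\frac d2,d\Big[,\qquad \beta\equiv\frac{d}{2|H|}>n .
\label{region}
\end{equation}
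The averaging kernel is $A_R(x)=R^{-d}A(x/R)$. The shape $A$ is non-negative, bounded, continuous almost everywhere, and of integral one. This includes the box and the Gaussian shapes of \cite{Monthus}. We study the random vector
\begin{equation}
M_R\equiv\big(\langle A_R|\phi_j\rangle\big)_{1\le j\le n}\ \stackrel{law}{=}\ \big(R^{jH}\langle A|\phi_j\rangle\big)_{1\le j\le n}.
\label{MR}
\end{equation}

\subsection{Previous results on large deviations and on partition functions}

\subsubsection{The anomalous speed $R^{2|H|}$}

Monthus \cite{Monthus} obtains the speed $R^{2|H|}$ for $\phi_1$ and for the upper tail of $\phi_2$. For higher orders she computes the two-point correlations. Large deviations at this speed follow for every order from the theory of Wiener chaos \cite{Borell,Ledoux}. The version for several orders at once (Section 3 of \cite{HW}), applied to Eq.~\ref{MR}, states that $M_R$ satisfies a large deviation principle at speed $R^{2|H|}$ with the good rate function
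\begin{equation}
I_A(m)=\inf\Big\{\tfrac12\langle h|\bC^{-1}|h\rangle\ :\ \int A\,h^j=m_j\ \text{ for }1\le j\le n\Big\}.
\label{IA}
\end{equation}
The resulting upper-tail constants in $d=1$ are studied in \cite{Mold}. However $I_A$ is infinite on a large part of $\R^n$, for instance when $m_4<m_2^2$, and there Eq.~\ref{IA} does not identify the speed. For $\phi_2$, the lower tail is accessible through the spectral decomposition \cite{VT,LRT}. This tool is missing at higher orders, which weakens for instance the persistence estimates of \cite{AM}.

\subsubsection{Lattice fields and constructive field theory}

The closest precedent for the coexistence of two speeds is the work of Bolthausen and Deuschel \cite{BD} on the empirical field of the lattice free field, extended to long-ranged lattice models in \cite{CD}. These results concern fields defined pointwise. They do not cover the finite parts $\phi_j$, whose averages are unbounded from below even for even $j$.

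Lower tails of Wick polynomials are governed by partition functions. Their finiteness is due to Nelson \cite{Nelson} for the massive field in $d=2$. It is treated for fractional fields on the torus in \cite{Nagoji}, with the method of \cite{BG}. The existence of the pressure is classical for the massive field in $d=2$ \cite{Guerra,GRS}. Here the field is massless, and in general it is neither Markovian nor reflection positive.

\subsection{Goals and organization of the paper}

The goal is to obtain the large deviations of $M_R$ in the region that Eq.~\ref{IA} does not reach, for every dimension, every even order and every $H$ in Eq.~\ref{region}.

$\bullet$ Section \ref{sec_results} introduces the notations and states the three results.

$\bullet$ Section \ref{sec_bound} proves the converse of the Gaussian variational principle, Eq.~\ref{result1}.

$\bullet$ Section \ref{sec_pressure} constructs the pressure, Eq.~\ref{pressure}.

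$\bullet$ Section \ref{sec_ldp} proves the joint large deviation principle at speed $R^d$, Eqs.~\ref{result2} to \ref{zeroset}.

$\bullet$ Section \ref{sec_critical} derives the critical behavior for a single observable, Eq.~\ref{result3}.

$\bullet$ Section \ref{sec_conclusion} concludes. Appendix \ref{app_gauss} recalls the Gaussian tools, and Appendix \ref{app_flat} proves a property of smooth functions used in Section \ref{sec_pressure}.

\section{Polynomial observables and statement of the results}
\label{sec_results}

\subsection{Notations for polynomials and generating functions}

All polynomials $P(u)=\sum_{j=0}^n\lambda_ju^j$ are real and of degree at most $n$. Those that are bounded from below form the set ${\cal P}$. With $\phi_0=m_0=1$, we write
\begin{equation}
\wick{P(\phi)}\equiv\sum_j\lambda_j\phi_j,\qquad \langle P|m\rangle\equiv\sum_j\lambda_jm_j,\qquad P_t\equiv e^{-\frac t2\partial_u^2}P .
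\end{equation}
For $P=u^j$, $P_t(a)$ is the Hermite polynomial $H_j(a;t)$ of variance $t$. For a centered Gaussian field $\psi$, and polynomials $P^x$ whose coefficients are bounded integrable functions of $x$, we set
\begin{equation}
\F_\psi[P^x]\equiv\ln\E\exp\Big(-\int d^dx\,\wick{P^x(\psi(x))}\Big).
\end{equation}
Wick powers always refer to the correlation of the field inside them. The letter $C$ denotes constants that may change from line to line.

\subsection{The Gaussian variational formula and the moment set}

For $c>0$, define
\begin{equation}
p^G_c(P)\equiv\sup_{a\in\R,\,t\ge0}\big[-P_t(a)-c\,t^\beta\big].
\label{pG}
\end{equation}
This function is convex in $P$, vanishes at $P=0$, and is invariant under translations of $u$. For $P\in{\cal P}$, Young's inequality gives $P_t\ge-C(1+t)^{n/2}$. Hence $p^G_c$ is finite on ${\cal P}$, and locally bounded among the polynomials of a given even degree with positive leading coefficient.

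Eq.~\ref{pG} is the Gaussian approximation of field theory \cite{Stevenson} when $c$ equals
\begin{equation}
K\equiv\frac{1}{2\beta D^{\beta-1}},\qquad D\equiv\frac{2\pi^{d/2}}{(2\pi)^d\,\Gamma(d/2)}\ \frac{\pi}{\alpha\sin\frac{\pi}{\beta-1}} .
\label{K}
\end{equation}
Its Legendre transform is $\sup_P[-\langle P|m\rangle-p^G_c(P)]=c\,G(m)$, where
\begin{equation}
G(m)\equiv\sup\big\{-\langle P|m\rangle\ :\ P_t(a)\ge-t^\beta\ \text{ for all }a\in\R,\ t\ge0\big\}.
\label{G}
\end{equation}
Equivalently, $G$ is the largest closed convex function that is at most $t^\beta$ at each point $(H_j(a;t))_{1\le j\le n}$.

The moment set is
\begin{equation}
{\cal S}\equiv\big\{m\in\R^n:\ \text{the Hankel matrix }(m_{i+j})_{0\le i,j\le n/2}\text{ is positive semi-definite}\big\}.
\end{equation}
Non-negative polynomials in one variable are sums of squares. So $m\in{\cal S}$ if and only if $\langle P|m\rangle\ge0$ for all $P\ge0$, and ${\cal S}$ is the closed convex hull of the curve $(a,a^2,\dots,a^n)$.

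The vectors $(\int Ah^j)_j$ with $h\in C_c^\infty$ are dense in ${\cal S}$, since they approximate the moments of any finitely supported probability measure. Thus ${\cal S}$ is the closure of $\{I_A<\infty\}$. If an open set $U$ meets ${\cal S}$ and its closure avoids the origin, then $-\ln\Prob(M_R\in U)$ is of order exactly $R^{2|H|}$.

\subsection{Statement of the three results}

\subsubsection{Converse of the Gaussian variational principle}

There is $\epsilon>0$, depending only on $(d,n,H)$, such that for every family $P^x$
\begin{equation}
\F_\phi[P^x]\le\int d^dx\ p^G_\epsilon(P^x).
\label{result1}
\end{equation}

\subsubsection{Joint large deviations at the volume speed}

There is a finite convex function $J_A\ge0$ on $\R^n$ such that
\begin{align}
\liminf_{R\to\infty}R^{-d}\ln\Prob(M_R\in U)&\ge-\inf_UJ_A&&\text{for $U$ open},\nonumber\\
\limsup_{R\to\infty}R^{-d}\ln\Prob(M_R\in U)&\le-\inf_UJ_A&&\text{for $U$ compact, or convex and Borel}.
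\label{result2}
\end{align}
For any set $B$ of finite volume $|B|$ with $w_B\equiv\int_BA>0$, it satisfies
\begin{equation}
\frac{\epsilon}{\|A\|_\infty}\,G(m)\le J_A(m)\le K\,|B|\ G(m/w_B).
\label{sandwich}
\end{equation}
For the unit box this reads $\epsilon G\le J_A\le KG$. For every shape,
\begin{equation}
J_A(m)=0\quad\Longleftrightarrow\quad m\in{\cal S}.
\label{zeroset}
\end{equation}

\subsubsection{Critical behavior below the classical minimum}

Let $P\in{\cal P}$ be non-constant, normalized by $\min P=0$. For every $y>0$ the limit
\begin{equation}
j_P(y)\equiv-\lim_{R\to\infty}R^{-d}\ln\Prob\Big(\int A_R\,\wick{P(\phi)}\le-y\Big)
\label{jP}
\end{equation}
exists in $]0,\infty[$. Let $2k$ be the smallest order of the real zeros $a_i$ of $P$, and let $b=\max_iP^{(2k)}(a_i)/(2k)!$. Then the ratio of the two sides of
\begin{equation}
j_P(y)\simeq K_k\bigg(\frac{y}{b\,\|A\|_{\beta/(\beta-k)}}\bigg)^{\frac{d}{2k|H|}}
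\label{result3}
\end{equation}
tends to one as $y\to0^+$. The same holds as $y\to\infty$, with $2k$ the degree of $P$ and $b$ its leading coefficient. The amplitudes depend only on $(d,H,k)$ and satisfy
\begin{equation}
K_1=K,\qquad \epsilon\le K_k\,\mu_k^{\beta/k}\le K\quad\text{ with }\ \mu_k\equiv-\min_aH_{2k}(a;1)>0 .
\label{Kk}
\end{equation}

\subsection{Discussion}

The speed of a joint event cannot be read from its marginals. The event $\langle A_R|\phi_2\rangle\ge1$ has the anomalous speed, and the event $\langle A_R|\phi_4\rangle\le\frac12$ is typical. Their intersection has the volume speed, because it forces the average of $\wick{(\phi^2-1)^2}$ to be at most $-\frac12$. For this double well and the box shape, Eq.~\ref{result3} gives the explicit law $j_P(y)\simeq K(y/4)^{\beta}$ for small $y$.

\section{Converse of the Gaussian variational principle}
\label{sec_bound}

\subsection{Decomposition over scales and reduction to one variable}

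We use a finite-range decomposition, as in \cite{BMS}. Take a radial $w\ge0$ in $C_c^\infty(\R^d)$ such that $\varrho=w*w$ has $\varrho(0)=1$. With a white noise $W$ on $\R_+\times\R^d$, set
\begin{equation}
X_t(x)=\int_0^t\!\!\int s^{\beta/2}\,w\big(s^{\beta/d}(x-y)\big)\,W(ds,dy),\qquad
d\langle X(x),X(y)\rangle_t=\varrho\big(t^{\beta/d}(x-y)\big)\,dt .
\label{Xt}
\end{equation}
The integral of the last kernel over $t>0$ is a multiple of $|x-y|^{2H}$. We dilate $\varrho$ so that this multiple is $\kappa$, and then $X_\infty=\phi$. Each $X_t$ is smooth in $x$, each $X_t(x)$ is a standard Brownian motion in $t$, and $\int P^x_T(X_T(x))\,d^dx\to\int\wick{P^x(\phi)}\,d^dx$ in $L^2$ as $T\to\infty$.

By Fatou's lemma, it suffices to prove Eq.~\ref{result1} when $x$ ranges over a bounded set $E$ on which $p^G_\epsilon(P^x)$ is bounded. After adding the constant $p^G_\epsilon(P^x)$ to $P^x$, we must show that $\F_\phi[1_EP^x]\le0$ when each $P=P^x$ satisfies
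\begin{equation}
P_t(u)\ge-\epsilon\,t^\beta\qquad\text{for all }u\in\R,\ t\ge0 .
\label{hyp}
\end{equation}

Let ${\cal L}=\partial_t+\frac12\partial_u^2$ and $\nu=\int\varrho$, and fix $t_0>0$. We will construct, for $t\ge t_0$, a smooth function $\Phi(t,u)$ with
\begin{equation}
{\cal L}\Phi\ge\frac\nu2\,t^{-\beta}(\partial_u\Phi)^2,\qquad \Phi(t,u)\le P_t(u),\qquad \Phi(t_0,u)\ge-Ct_0^\beta ,
\label{subsol}
\end{equation}
where $C$ does not depend on $P$ or $t_0$. It will be measurable in $P$, with derivatives of polynomial growth.

To see that this suffices, apply the It\^o formula to $F_t=\int_E\Phi^x(t,X_t(x))\,d^dx$. The drift is $\int_E{\cal L}\Phi^x$. The kernel in Eq.~\ref{Xt} has operator norm $\nu t^{-\beta}$, so the quadratic variation grows at a rate at most $\nu t^{-\beta}\int_E(\partial_u\Phi^x)^2$. Hence $e^{-F_t}$ is a positive local supermartingale, and
\begin{equation}
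\E\,e^{-\int_EP_T^x(X_T)}\le\E\,e^{-F_T}\le\E\,e^{-F_{t_0}}\le e^{C|E|t_0^\beta}.
\end{equation}
Letting $t_0\to0$, and then $T\to\infty$ with Fatou's lemma, gives Eq.~\ref{result1}.

\subsection{Control of the derivatives of $P_t$ by its value}

At a point $(t,u)$, set $y_k=t^{k/2-\beta}\partial_u^kP_t(u)$ and $|y|^2=\sum_{k=0}^ny_k^2$. By Eq.~\ref{hyp}, the polynomial
\begin{equation}
Q(z)=t^{-\beta}P_{2t}(u+\sqrt t\,z)+2^\beta\epsilon
\end{equation}
is non-negative. Since $P_t=e^{\frac t2\partial_u^2}P_{2t}$, a standard Gaussian variable $Z$ gives $\E Q(Z)=y_0+2^\beta\epsilon$ and $\E Q^{(k)}(Z)=y_k$ for $k\ge1$. Now $\E|Q(Z)|$ is a norm on the finite-dimensional space of polynomials, so it controls all these linear forms. Therefore, with $C_1=C_1(n,\beta)$,
\begin{equation}
|y|\le C_1\big(\max(y_0,0)+\epsilon\big).
\label{harnack}
\end{equation}

\subsection{Construction of the function $\Phi$}

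Define $c_{-1}=0$ and $(\beta-k)c_k=1+c_{k-1}$ for $0\le k\le n$. These numbers are positive precisely because $\beta>n$. For a constant $\theta>0$, let
\begin{equation}
V(t,u)=P_t(u)-\theta\sum_{k=0}^nc_k\,t^{k-\beta}\big(\partial_u^kP_t(u)\big)^2=t^\beta\Big(y_0-\theta\sum_kc_ky_k^2\Big).
\end{equation}
Since ${\cal L}P_t=0$, one has ${\cal L}(\partial_u^kP_t)^2=(\partial_u^{k+1}P_t)^2$. The recursion for $c_k$ then gives
\begin{equation}
{\cal L}V=\theta\,t^{\beta-1}|y|^2,\qquad \partial_uV=t^{\beta-\frac12}\Big(y_1-2\theta\sum_{k<n}c_ky_ky_{k+1}\Big).
\end{equation}
Suppose $\epsilon\le1/\theta$ and $y_0\le2\beta/\theta$. Then Eq.~\ref{harnack} gives $\theta|y|\le C_1(2\beta+1)$. Thus $|\partial_uV|\le C_2t^{\beta-\frac12}|y|$ with $C_2$ independent of $\theta$. We fix $\theta=\nu C_2^2/2$, and then $\epsilon\le1/\theta$ so small that $9C_1^2\theta\epsilon\max_kc_k\le\frac12$. This gives three properties.

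(i) Where $y_0\le2\beta/\theta$, the function $V$ satisfies the differential inequality of Eq.~\ref{subsol}.

(ii) Where $y_0\ge\beta/\theta$, one has $V\le0$, because $c_0=1/\beta$.

(iii) Where $\epsilon\le y_0\le2\epsilon$, one has $V\ge\frac\epsilon2t^\beta$, because $|y|\le3C_1\epsilon$.

Put $v_0=\frac\epsilon2t_0^\beta$. Choose a smooth convex $f$ with $f(v)=v_0/2$ for $v\le0$ and $f(v)=v$ for $v\ge v_0$. For $t\ge t_0$, define
\begin{equation}
\Phi=V\ \text{ where }y_0<2\epsilon,\qquad \Phi=f(V)\ \text{ where }y_0>\epsilon .
\end{equation}
By (iii) the two definitions agree on the overlap, so $\Phi$ is smooth.

Since $f''\ge0$ and $f'\ge(f')^2$, the differential inequality passes from $V$ to $f(V)$. By (i) it holds for $\Phi$ where $y_0<2\beta/\theta$. By (ii) it also holds where $y_0>\beta/\theta$, since $\Phi$ is constant there.

Next, $V\le P_t$ everywhere, and $f(V)\le\max(V,v_0)\le P_t$ where $y_0>\epsilon$. Finally, $|V|\le Ct^\beta$ where $y_0<2\epsilon$, while $f>0$. This proves Eq.~\ref{subsol}.

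\subsection{Discussion}

The differential inequality of Eq.~\ref{subsol} says that $\Phi$ is a subsolution of the Polchinski equation in the local potential approximation \cite{Polchinski,Felder}. The idea of bounding the exact flow by a low-dimensional Hamilton--Jacobi equation goes back to \cite{BK}. The step specific to the present problem is Eq.~\ref{harnack}, which makes the bound uniform over all polynomials. Eq.~\ref{result1} is analogous to the Lieb--Thirring inequality \cite{LT}: a local approximation becomes a true bound after one constant is changed.

\section{Existence and locality of the pressure}
\label{sec_pressure}

A profile is a family $P^y=A(y)P^{[i(y)]}$, with finitely many $P^{[i]}\in{\cal P}$ and an index $i(y)$ that is locally constant almost everywhere. We construct a function $p$ such that, for every profile,
\begin{equation}
\lim_{R\to\infty}R^{-d}\,\F_\phi[P^{x/R}]=\int d^dy\ p(P^y).
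\label{pressure}
\end{equation}
We use the splitting $\phi=\psi_L+\chi_L$ of Appendix \ref{app_gauss}. The field $\psi_L$ has range $L$. The independent field $\chi_L=X_\tau$ is smooth, with variance $\tau\propto L^{2H}$. We always take $L\ge1$ so large that $\tau\le1$. By Eq.~\ref{conditioning}, the bound of Eq.~\ref{result1} also holds for $\psi_L$.

\subsection{Definition of the pressure via trial fields, and lower bound}

A trial state $\sigma$ consists of two lengths $(\ell,L)$ and a smooth $\ell$-periodic function $0\le\zeta\le1$. We require that $\zeta$ vanish within distance $L$ of the boundary of the cell $Q=[0,\ell]^d$. We also require $\|\omega_L\zeta\omega_L^{-1}\|<1$, where $\omega_L$ is the Fourier multiplier of Eq.~\ref{omega}. The field $\zeta\psi_L$ is then independent from cell to cell. For $P\in{\cal P}$, set
\begin{equation}
p^\sigma(P)=|Q|^{-1}\F_{\psi_L}\big[1_Q\,P(\zeta(x)u)\big],\qquad p(P)\equiv\sup_\sigma p^\sigma(P).
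\label{defp}
\end{equation}
Eq.~\ref{pG} gives $p^G_\epsilon(P(\zeta u))\le p^G_\epsilon(P)$. So Jensen's inequality and Eq.~\ref{result1} yield
\begin{equation}
-P(0)\le p(P)\le p^G_\epsilon(P).
\label{pbounds}
\end{equation}
The function $p$ is convex, it is lower semi-continuous by Fatou's lemma, and $p(P+c)=p(P)-c$. It is therefore continuous among the polynomials of a given even degree, and $s\mapsto p(sP)$ is continuous on $[0,\infty[$.

To prove the lower bound in Eq.~\ref{pressure}, assume without loss of generality that $P^{[i]}(0)=0$. Near almost every point, a single trial state nearly attains $p(P^y)$. Given $\delta>0$, Vitali's covering theorem thus provides finitely many disjoint closed cubes $B_r$ and states $\sigma_r$ with
\begin{equation}
\sum_r\int_{B_r}p^{\sigma_r}(P^y)\,d^dy\ge\int p(P^y)\,d^dy-\delta .
\label{vitali}
\end{equation}
Take $0\le\eta_r\le1$ in $C_c^\infty$, with disjoint supports and $\eta_r=1$ on $B_r$. Write $\eta_r^R(x)=\eta_r(x/R)$ and consider $\xi=\sum_r\eta_r^R\zeta_r\psi^{[r]}_{L_r}$, built from independent fields. Let $L^*=\max L_r$, and let $c<1$ be the largest of the norms $\|\omega_{L_r}\zeta_r\omega_{L_r}^{-1}\|$. For large $R$, Eqs.~\ref{omega} and \ref{commutator} give
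\begin{equation}
\E\langle f|\xi\rangle^2\le c^2\sum_r\|\omega_{L^*}\eta_r^Rf\|^2\le c^2\big(1+O(R^{-1})\big)\|\omega_{L^*}f\|^2\le\langle f|\bC|f\rangle .
\end{equation}
Hence $\F_\phi\ge\F_\xi$ by Eq.~\ref{conditioning}.

The quantity $\F_\xi[P^{x/R}]$ is a sum over cells, and each term is non-negative by Jensen's inequality. For almost every $y\in B_r$, Fatou's lemma shows that the cell containing $Ry$ contributes at least $p^{\sigma_r}(P^y)-o(1)$ per unit volume. Fatou's lemma in the variable $y$ and Eq.~\ref{vitali} give the lower bound.

\subsection{Regions where the smooth part is far from the zeros of $P$}

A family of non-negative non-constant polynomials is called stable if $p_\epsilon^G(cP)$ is bounded on it for every $c>0$. Finite families are stable. Let ${\cal Z}_P$ be the set of complex zeros of $P$. For a stable family there are constants $C,\Lambda$ such that, for every bounded set $E$ and bounded function $h$,
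\begin{equation}
\F_{\psi_L}\big[1_EP_\tau(h(x)+u)\big]\le CL^{-d}|E|+C\,\big|\{x\in E:\ {\rm dist}(h(x),{\cal Z}_P)\le\Lambda L^{\alpha/2}\}\big| .
\label{far}
\end{equation}

To prove this, note that $|P^{(j)}(v)|\le(n/r)^jP(v)$ when $r={\rm dist}(v,{\cal Z}_P)>0$. Thus $P_t(v)\ge(2-e^{tn^2/2r^2})P(v)$, and
\begin{equation}
P_t(v)<0\quad\Longrightarrow\quad{\rm dist}(v,{\cal Z}_P)\le n\sqrt t .
\label{nearzero}
\end{equation}
Take $\gamma=cL^{-\alpha}$, with $c$ so small that $8\gamma\sup\hat\bC_L\le1$. The determinant formula for Gaussian quadratic forms gives
\begin{equation}
\F_{\psi_L}[-2\gamma1_Eu^2]\le C\gamma^2|E|\int\hat\bC_L^2\le CL^{-d}|E| .
\end{equation}
By the Cauchy--Schwarz inequality and Eq.~\ref{result1}, it remains to bound
\begin{equation}
p^G_\epsilon\big(2P_\tau(h+u)+2\gamma u^2\big)\le\sup_t\Big[2\gamma t-\frac\epsilon2t^\beta\Big]+\sup_{a,t}\Big[-2P_{\tau+t}(h+a)-2\gamma a^2-\frac\epsilon2t^\beta\Big].
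\end{equation}
The first supremum is a constant times $\gamma^{\beta/(\beta-1)}\propto L^{-d}$. Stability gives $-2P_{\tau+t}\le C+\frac\epsilon4t^\beta$, so the second one is at most $C$. Its bracket can be positive only if $t\le C$, $|a|\le CL^{\alpha/2}$ and $P_{\tau+t}(h+a)<0$. By Eq.~\ref{nearzero}, this requires ${\rm dist}(h,{\cal Z}_P)\le\Lambda L^{\alpha/2}$.

\subsection{Reduction to a single cell with a constant background}

For a large integer $\Gamma$, let $Q$ be a cell of side $\Gamma L$. Its core $Q^-$ is the concentric cube of side $(\Gamma-2)L$. Define
\begin{equation}
\pi_{L,\Gamma}(P)\equiv\max\Big\{0,\ \sup_{a\in\R}|Q|^{-1}\F_{\psi_L}\big[1_{Q^-}P_\tau(a+u)\big]\Big\}.
\end{equation}
Fix $q>1$, a stable family, and finitely many disjoint cubes $B_r$. We show that there is a constant $C$, and for each $\Gamma$ an integer $N$, with the following property. For all $L_0\ge\Gamma$ and all $P^{[r]}$ in the family, with $L_i=2^iL_0$,
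\begin{equation}
\limsup_{R\to\infty}R^{-d}\F_\phi\Big[\sum_r1_{RB_r}P^{[r]}\Big]\le\frac1{q^2}\sum_r|B_r|\max_{1\le i\le N}\pi_{L_i,\Gamma}(q^2P^{[r]})+\frac C\Gamma .
\label{localization}
\end{equation}

\subsubsection{Choice of a scale where the smooth part is regular}

Write $B=\cup_rB_r$ and $Y_i=L_i^{4d-\alpha}\int_{RB}|\nabla^{2d}\chi_{L_i}|^2$. The sum $Y=\sum_{i=1}^NY_i$ is a non-negative quadratic form of the white noise. By Eq.~\ref{spectral}, its trace is at most $CR^d\sum_iL_i^{-d}\le CR^d$. Its operator norm is at most
\begin{equation}
\sup_k\sum_i(L_i|k|)^{4d-\alpha}\,g(L_i|k|)\le C .
\end{equation}
Neither bound depends on $N$ or $L_0$. The determinant formula then gives $\E e^{cY}\le e^{CR^d}$ for some $c>0$.

Let ${\cal V}=\sum_r\int_{RB_r}\wick{P^{[r]}(\phi)}$. Eq.~\ref{result1} gives $\E e^{-2{\cal V}}\le e^{CR^d}$. By the Cauchy--Schwarz inequality, there is a constant $C_0$ such that the event $Y>C_0R^d$ contributes at most $1$ to $\E e^{-{\cal V}}$. Therefore
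\begin{equation}
\E\,e^{-{\cal V}}\le1+\sum_{i=1}^N\E\big(e^{-{\cal V}}\,1_{Y_i\le C_0R^d/N}\big).
\label{pigeon}
\end{equation}

\subsubsection{Estimate of the contribution of one scale}

Fix $i$ and write $L=L_i$. Take $\Lambda$ from Eq.~\ref{far}, applied to the family multiplied by $q$. Take $(\Gamma',\delta)$ from Appendix \ref{app_flat}. Tile space by blocks of side $\Gamma'L$, divided into cells of side $\Gamma L$, and keep the cores of the cells whose block lies in some $RB_r$.

The rest of $RB$ has volume at most $CR^d/\Gamma$ for large $R$. By H\"older's inequality and Eq.~\ref{result1}, removing it costs a factor $e^{CR^d/\Gamma}$. The remaining expectation involves $qP^{[r]}$ and is raised to the power $1/q$.

Now condition on $\chi_L$. The cores become independent, and by Eq.~\ref{split} they carry the polynomials $qP^{[r]}_\tau(\chi_L(x)+u)$. Apply Appendix \ref{app_flat} to $\tilde\chi(y)=L^{-\alpha/2}\chi_L(Ly)$. There are three kinds of blocks.

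(a) Blocks where $\int|\nabla^{2d}\tilde\chi|^2>\delta$. Their total volume is at most $\Gamma'^dY_i/\delta$. This is at most $R^d/\Gamma$ for the choice $N\ge C_0\Gamma\Gamma'^d/\delta$. By Eq.~\ref{far}, they contribute at most $CR^d/\Gamma$ to the logarithm.

(b) Blocks where $\tilde\chi$ is within $\Lambda$ of $L^{-\alpha/2}{\cal Z}_{P^{[r]}}$ on a fraction at most $1/\Gamma$ of the volume. By Eq.~\ref{far}, they also contribute at most $CR^d/\Gamma$.

(c) Blocks where, on each cell, $\tilde\chi$ is within $1/\Gamma$ of a constant in the $C^d$ norm. On the core one then has $\chi_L=a+h$, where $a$ is constant and $h$ can be cut off inside the cell with $\|h\|_L^2\le C|Q|/\Gamma^2$ (Eq.~\ref{CMnorm}). By Eq.~\ref{shift}, this core contributes at most $|Q|\,[q^{-1}\pi_{L,\Gamma}(q^2P^{[r]})+C/\Gamma^2]$.

Adding these contributions and using Eq.~\ref{pigeon} proves Eq.~\ref{localization}.

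\subsection{Comparison of a single cell with a trial state}

For a fixed non-constant $P$ with $\min P=0$, we show that
\begin{equation}
\limsup_{\Gamma\to\infty}\ \limsup_{L\to\infty}\ \pi_{L,\Gamma}(P)\le p(P).
\label{gluing}
\end{equation}
By Eq.~\ref{far}, the backgrounds $|a|>(\Lambda+1)L^{\alpha/2}$ contribute at most $CL^{-d}$ for large $L$. Consider the other values of $a$.

Choose $z\in C_c^\infty(]0,1[^d)$ with $0\le z<1$. Let $\zeta$ be the periodic extension of $z(x/\Gamma L)$, and let $L'=\sqrt\Gamma\,L$. By Eq.~\ref{commutator}, $(\Gamma L,L',\zeta)$ is a trial state for large $\Gamma$.

We first replace $\psi_L$ by $\psi_{L'}$, using Eq.~\ref{conditioning}. We then remove the background with Eq.~\ref{shift}. Its cut-off version has squared norm at most $Ca^2L'^{-\alpha}|Q|\le C\Gamma^{-\alpha/2}|Q|$. Finally we apply Eq.~\ref{holder} to the decomposition
\begin{equation}
P_\tau(u)=P_\tau(\zeta u)+(1-\zeta)\tilde P(u).
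\end{equation}
For $\zeta,\tau\in[0,1]$, the polynomial $\tilde P$ stays in a compact set of polynomials of the same degree as $P$ with positive leading coefficient. By convexity, $p^G_\epsilon(c(1-\zeta)\tilde P)\le C_c(1-\zeta)$ for each $c>0$. Together with Eq.~\ref{result1}, the three steps give
\begin{equation}
|Q|^{-1}\F_{\psi_L}\big[1_{Q^-}P_\tau(a+u)\big]\le q^{-2}p(q^2P_\tau)+C_q\Big(\Gamma^{-\alpha/2}+\Gamma^{-1}+\int_{[0,1]^d}(1-z)\Big).
\label{glue2}
\end{equation}
The term $\Gamma^{-1}$ accounts for the constant $P_\tau(0)$ on $Q\setminus Q^-$.

Let successively $L\to\infty$, $\Gamma\to\infty$, $z\to1$ and $q\to1$. The right side of Eq.~\ref{glue2} tends to $p(P)$. When $a$ is a zero of $P$, the left side is at least $-|P_\tau(a)|\to0$ by Jensen's inequality. So $p(P)\ge0$, and Eq.~\ref{gluing} follows.

\subsection{Upper bound for arbitrary profiles}

Eqs.~\ref{localization} and \ref{gluing} give the upper bound in Eq.~\ref{pressure} for profiles that are constant on finitely many disjoint cubes and zero elsewhere.

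For a general profile, assume without loss of generality that $\min P^{[i]}=0$. Choose $0\le A'\le A$ such that $A'P^{[i(y)]}$ is of this simple type and $\|A-A'\|_1$ is small. Eqs.~\ref{holder} and \ref{result1} bound the upper limit by
\begin{equation}
q^{-1}\int p\big(qA'(y)P^{[i(y)]}\big)\,d^dy+C_q\|A-A'\|_1 .
\end{equation}
The function $s\mapsto p(sP^{[i]})$ is non-decreasing, continuous, and at most $Cs$ on bounded intervals. Letting $A'\to A$ and then $q\to1$ completes the proof of Eq.~\ref{pressure}.

\section{Joint large deviations at the volume speed $R^d$}
\label{sec_ldp}

\subsection{Symmetries of the pressure and Gaussian lower bound}

For $a\in\R$ and $s>0$, the pressure satisfies
\begin{equation}
p\big(P(a+u)\big)=p(P),\qquad p(P)=s^{-2\beta}\,p\big(s^{2\beta}P(u/s)\big).
\label{symmetries}
\end{equation}
The first identity follows from Eq.~\ref{shift} with $q\to1$, since a shift equal to $a$ on a box of side $R$ can be chosen with squared norm $O(R^{2|H|})=o(R^d)$. The second is the scale invariance of $\phi$, with lengths multiplied by $s^{1/|H|}$.

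For a box $B$ of side $R$ and $\lambda>0$, tilt the law of $\phi$ by $e^{-\lambda\int_B\phi_2}$. The new law is centered Gaussian, with correlation $\bC-\bC1_B(1_B\bC1_B+\frac1{2\lambda})^{-1}1_B\bC$. The diagonal of the subtracted term is
\begin{equation}
t_B(x)=\sup_{f\in L^2(B)}\Big[2(\bC f)(x)-\big\langle f\big|\bC+\tfrac1{2\lambda}\big|f\big\rangle\Big],
\end{equation}
and the tilted mean of $\wick{P(\phi(x))}$ is $P_{t_B(x)}(0)$. This formula is increasing in $B$. As the distance from $x$ to the complement of $B$ diverges, it tends to the unrestricted supremum
\begin{equation}
t_\lambda=\int\frac{d^dk}{(2\pi)^d}\,\frac{2\lambda}{|k|^\alpha(|k|^\alpha+2\lambda)}=D\,(2\lambda)^{\frac1{\beta-1}} .
\end{equation}
Since $\partial_\lambda\F_\phi[\lambda1_Bu^2]=\int_Bt_B$, we obtain $p(\lambda u^2)=(1-\frac1\beta)\lambda t_\lambda=p^G_K(\lambda u^2)$. Jensen's inequality under the tilted law gives
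\begin{equation}
p(P)\ge p(\lambda u^2)-\lambda t_\lambda-P_{t_\lambda}(0)=-P_{t_\lambda}(0)-Kt_\lambda^\beta .
\end{equation}
Combining this with Eqs.~\ref{symmetries} and \ref{pbounds}, we get
\begin{equation}
-\min P\le p^G_K(P)\le p(P)\le p^G_\epsilon(P).
\label{twosided}
\end{equation}

\subsection{The rate function and its zero set}

In the rest of this section we normalize $P(0)=0$ in all Legendre transforms, so that $P$ is a vector of $\R^n$. Define
\begin{equation}
p_A(P)\equiv\int p\big(A(y)P\big)\,d^dy,\qquad J_A(m)\equiv\sup_P\big[-\langle P|m\rangle-p_A(P)\big],
\end{equation}
with $p_A=+\infty$ outside ${\cal P}$. Since $p_A(P)\ge-\inf P$, this extension is convex and lower semi-continuous. So $p_A$ is also the Legendre transform of $J_A$. Eq.~\ref{twosided} gives
\begin{equation}
p^G_{K|B|}(w_BP)\le p_A(P)\le p^G_{\epsilon/\|A\|_\infty}(P),
\end{equation}
and Legendre transformation yields Eq.~\ref{sandwich}.

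To see that $G$ is finite, consider the linear form $Q\mapsto\langle e^{\frac t2\partial_u^2}Q|m\rangle$. After rescaling $u$ by $\sqrt t$, its Hankel matrix tends to that of a standard Gaussian as $t\to\infty$. So for large $t$ this form is non-negative on non-negative polynomials. Applying it to $Q=P_t+t^\beta$ in Eq.~\ref{G} gives $G(m)\le t^\beta$.

If $m\in{\cal S}$, then $-\langle P|m\rangle\le-\min P\le p_A(P)$ for all $P\in{\cal P}$, so $J_A(m)=0$. If $m\notin{\cal S}$, there is $P\ge0$ with $\langle P|m\rangle<0$. After adding a small multiple of $1+u^n$, we may assume that $P$ is strictly positive and of degree $n$. Then $P_t\ge0$ for small $t$, hence $P_t\ge-Ct^\beta$ for all $t$, and $G(m)>0$. This proves Eq.~\ref{zeroset}.

\subsection{Upper bound on the probabilities}

By Eq.~\ref{pressure}, $R^{-d}\ln\E e^{-R^d\langle P|M_R\rangle}\to p_A(P)$ for $P\in{\cal P}$. Chebyshev's inequality and a finite covering give the upper bound of Eq.~\ref{result2} for compact sets \cite{DZ}.

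For a convex set $U$, Fenchel's duality theorem (Theorem 31.1 of \cite{Rock}) applies because $J_A$ is finite everywhere. It gives
\begin{equation}
\inf_UJ_A=\max_P\Big[\inf_{m\in U}\big(-\langle P|m\rangle\big)-p_A(P)\Big],
\label{fenchel}
\end{equation}
and Chebyshev's inequality with the maximizing $P$ concludes.

\subsection{Lower bound on the probabilities via mixtures in space}

We do not know that $p_A$ is differentiable, so the G\"artner--Ellis theorem does not apply directly. We use the locality of Eq.~\ref{pressure} instead.

Let ${\cal E}$ be the set of vectors $-\nabla p_A(P)$ at the points of differentiability in the half-space $\lambda_n>0$. These points are dense in the half-space. The closed convex function
\begin{equation}
\tilde p(P)=\sup_{m\in{\cal E}}\big[-\langle P|m\rangle-J_A(m)\big]\le p_A(P)
\end{equation}
equals $p_A$ at these points, and thus on the whole open half-space.

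By Eq.~\ref{symmetries}, both ${\cal E}$ and $J_A$ are invariant under the map $m\mapsto m^a$ defined by $\langle P|m^a\rangle=\langle P(a+u)|m\rangle$. Letting $a\to\infty$ shows that $\tilde p=+\infty$ when $\lambda_n<0$. A closed convex function is determined by its values on the interior of its domain, so $\tilde p=p_A$. Hence $J_A$ is the closed convex hull of its restriction to ${\cal E}$.

It therefore suffices to treat a point $\bar m=\sum_iw_im^{[i]}$, a finite convex combination of vectors $m^{[i]}=-\nabla p_A(P^{[i]})\in{\cal E}$. We must show that its neighborhoods have cost at most $\sum_iw_iJ_A(m^{[i]})$.

Divide $[0,1[$ into intervals of lengths $w_i$. Let $\Omega_i$ be the set of $y$ such that the fractional part of $\nu'y_1$ lies in the $i$-th interval. Split $M_R=\sum_iM_R^{[i]}$ according to $A=\sum_iA1_{\Omega_i}$. Letting $R\to\infty$ in Eq.~\ref{pressure}, and then $\nu'\to\infty$, gives
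\begin{equation}
R^{-d}\ln\E\exp\Big(-R^d\sum_i\langle\tilde P^{[i]}|M^{[i]}_R\rangle\Big)\longrightarrow\sum_iw_i\,p_A(\tilde P^{[i]}).
\end{equation}
If $\nu'=\nu'(R)$ diverges slowly enough, this convergence holds for all $\tilde P^{[i]}$ with rational coefficients in the open half-space. By convexity it then holds throughout the open half-space.

The limit is differentiable at $(P^{[i]})_i$. Under the corresponding tilted law, Chebyshev's inequality shows that $M^{[i]}_R\to w_im^{[i]}$ in probability. Undoing the tilt gives, for every neighborhood $U$ of $\bar m$,
\begin{equation}
\liminf_{R\to\infty}R^{-d}\ln\Prob(M_R\in U)\ge\sum_iw_i\big[p_A(P^{[i]})+\langle P^{[i]}|m^{[i]}\rangle\big]=-\sum_iw_iJ_A(m^{[i]}).
\end{equation}
This completes the proof of Eq.~\ref{result2}.

\section{Critical behavior of a single observable below its classical minimum}
\label{sec_critical}

Let $P$ be non-constant with $\min P=0$. The function $J_A$ is continuous, so the two bounds of Eq.~\ref{result2} agree on half-spaces. The limit in Eq.~\ref{jP} therefore exists and is finite. By Eq.~\ref{fenchel},
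\begin{equation}
j_P(y)=\sup_{\lambda\ge0}\big[\lambda y-p_A(\lambda P)\big].
\label{jLegendre}
\end{equation}
Set $P^{[s]}(u)=s^{2k}P(u/s)$ and $r=\beta/(\beta-k)$. The scaling relation of Eq.~\ref{symmetries} gives
\begin{equation}
p(\lambda P)=\lambda^r\,p(P^{[s]})\qquad\text{for }\lambda=s^{-2(\beta-k)}.
\label{weak}
\end{equation}

\subsection{Selection of the steepest well at weak coupling}

Let $2k$ be the smallest order of the real zeros $a_i$. Write $b_i=P^{(2k)}(a_i)/(2k)!\ge0$ and $b=\max b_i$. We show that
\begin{equation}
\lim_{s\to\infty}p(P^{[s]})=p(b\,u^{2k})=b^r\,p(u^{2k}).
\label{wells}
\end{equation}
One has $P^{[s]}(sa_i+u)\to b_iu^{2k}$. The lower bound thus follows from translation invariance and lower semi-continuity.

For the upper bound, we first check that the family $(P^{[s]})_{s\ge1}$ is stable. For small $t$, Eq.~\ref{nearzero} shows that $P_t$ is negative only within $n\sqrt t$ of a real zero, where $|P_t|\le Ct^k$. Hence $P_t\ge-C(t^k+t^{n/2})$ for all $t$. Since $P^{[s]}_t(u)=s^{2k}P_{t/s^2}(u/s)$, the same bound holds for $P_t^{[s]}$, uniformly in $s\ge1$.

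Eq.~\ref{localization} for the unit cube now gives, with $C$ and $N$ independent of $s$,
\begin{equation}
p(P^{[s]})\le q^{-2}\max_{L\in\{L_1,\dots,L_N\}}\pi_{L,\Gamma}(q^2P^{[s]})+C/\Gamma .
\label{locs}
\end{equation}
Fix $L$ and $\Gamma$, and consider any backgrounds $a=a(s)$ as $s\to\infty$. If $a$ is farther than $\Lambda L^{\alpha/2}$ from the zeros of $P^{[s]}$, Eq.~\ref{far} bounds its contribution by $CL^{-d}$.

Otherwise, $a-sa_i$ converges to some $a'$ along a subsequence and for some $i$, because the non-real zeros move away from the real axis. Then $P^{[s]}(a+u)\to b_i(a'+u)^{2k}$. The exponentials that define $\pi_{L,\Gamma}$ converge almost surely. They are bounded in $L^2$ by Eq.~\ref{result1}, so their means converge. Therefore
\begin{equation}
\limsup_{s\to\infty}\pi_{L,\Gamma}(q^2P^{[s]})\le\max_i\pi_{L,\Gamma}(q^2b_iu^{2k})+CL^{-d}.
\end{equation}
Insert this in Eq.~\ref{locs}, and let $L_0\to\infty$, $\Gamma\to\infty$ and $q\to1$. Eq.~\ref{gluing} then gives Eq.~\ref{wells}.

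\subsection{Consequences for the rate function $j_P(y)$}

By convexity, $p(\lambda AP)\le(A/\|A\|_\infty)\,p(\lambda\|A\|_\infty P)$. Dominated convergence in Eqs.~\ref{weak} and \ref{wells} thus yields
\begin{equation}
p_A(\lambda P)\simeq p(u^{2k})\,\big(b\,\|A\|_r\,\lambda\big)^r\qquad\text{as }\lambda\to0 .
\label{pAasym}
\end{equation}
Here $p(u^{2k})>0$ by Eq.~\ref{twosided}. If instead $2k$ is the degree of $P$ and $b$ its leading coefficient, then $P^{[s]}\to bu^{2k}$ as $s\to0$. Continuity of $p$ at fixed degree gives Eq.~\ref{pAasym} as $\lambda\to\infty$.

Since $r>1$, Eqs.~\ref{jLegendre} and \ref{pAasym} show that $j_P(y)>0$ for $y>0$. By convexity, the maximizer in Eq.~\ref{jLegendre} tends to $0$ as $y\to0$, and to $\infty$ as $y\to\infty$. This proves Eq.~\ref{result3} in both limits, with
\begin{equation}
K_k=\sup_{\lambda\ge0}\big[\lambda-p(u^{2k})\lambda^r\big].
\end{equation}
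Finally $p^G_c(\lambda u^{2k})=\sup_t[\lambda\mu_kt^k-ct^\beta]$. Eq.~\ref{Kk} therefore follows from Eq.~\ref{twosided} and from $p(\lambda u^2)=p_K^G(\lambda u^2)$.

\subsection{Application to the lower tail of an even composite operator}

For $P=u^{2k}$ with $2k\le n$, Eq.~\ref{result3} is an equality for all $y$. With the scaling of Eq.~\ref{MR}, it becomes
\begin{equation}
\ln\Prob\big(\langle A|\phi_{2k}\rangle\le-x\big)\simeq-K_k\bigg(\frac{x}{\|A\|_{d/(d+2kH)}}\bigg)^{\frac d{2k|H|}}\qquad\text{as }x\to\infty .
\end{equation}
This exponent is always larger than $2$, whereas the upper tail has the exponent $1/k$ by Eq.~\ref{IA}.

\section{Conclusions}
\label{sec_conclusion}

The joint large deviations of the composite operators involve two speeds, and the Hankel matrix of the prescribed values decides between them. The values in the moment set ${\cal S}$ are approached by macroscopic shifts of the field, at the anomalous cost $R^{2|H|}$. All other values have a cost of order $R^d$, with a finite convex rate function. The Gaussian variational formula gives this rate function up to constant factors. It also gives the exact leading behavior just below the minimum of any polynomial with non-degenerate wells, whatever their number.

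Two questions remain open. We have bounded the amplitudes $K_k$ for $k\ge2$ but have not computed them. We have also not determined the speed of events that touch ${\cal S}$ only along its boundary, such as $y=0$ in Eq.~\ref{jP}.

\appendix

\section{Reminder on Gaussian inequalities and on the finite-range decomposition}
\label{app_gauss}

\subsection{Three standard inequalities for generating functions}

For $q>1$ and $q'=q/(q-1)$, H\"older's inequality reads
\begin{equation}
\F_\psi[P^x+\tilde P^x]\le\frac1q\F_\psi[qP^x]+\frac1{q'}\F_\psi[q'\tilde P^x].
\label{holder}
\end{equation}

Suppose that the correlation operator of $\psi'$ is smaller than that of $\psi$. Then $\psi$ has the law of $\psi'$ plus an independent Gaussian field, and $\E(\psi_j|\psi')=\psi'_j$ \cite{Janson}. Jensen's inequality gives the conditioning inequality of \cite{GRS}:
\begin{equation}
\F_{\psi'}[P^x]\le\F_\psi[P^x].
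\label{conditioning}
\end{equation}

For $h\in C_c^\infty$, let $\|h\|_\psi^2=\langle h|\bC_\psi^{-1}|h\rangle$. The Cameron--Martin density of the shift by $h$ has $L^{q'}$ norm $\exp(\frac{q'-1}2\|h\|^2_\psi)$. Hence
\begin{equation}
\F_\psi\big[P^x(h(x)+u)\big]\le\frac1q\F_\psi[qP^x]+\frac{\|h\|_\psi^2}{2(q-1)}.
\label{shift}
\end{equation}

\subsection{The short-range part $\psi_L$ and the smooth part $\chi_L$}

Let $r_0$ be the radius of the support of $\varrho$. For $\tau=(L/r_0)^{2H}$, set $\chi_L=X_\tau$ and $\psi_L=\phi-X_\tau$. These fields are independent, and $\psi_L$ has range $L$. Since $P_T=(P_\tau)_{T-\tau}$,
\begin{equation}
\wick{P(\phi)}=\wick{P_\tau(\chi_L+\psi_L)},
\label{split}
\end{equation}
where only the powers of $\psi_L$ are Wick ordered on the right. By Eq.~\ref{Xt}, the spectral densities of $\psi_L$ and $\chi_L$ are
\begin{equation}
\hat\bC_L(k)=2|H|\int_0^{L/r_0}v^{\alpha-1}\hat\varrho(vk)\,dv,\qquad |k|^{-\alpha}-\hat\bC_L(k)=|k|^{-\alpha}g(L|k|),
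\label{spectral}
\end{equation}
where $0\le g\le1$ decays faster than any power. Since $\hat\varrho\ge0$ and $\hat\varrho(0)>0$, there are constants $c,c_*>0$ with
\begin{equation}
c\,\omega_L^2(k)\le\hat\bC_L(k)\le\omega_L^2(k)\le|k|^{-\alpha},\qquad \omega_L(k)\equiv\max\big(|k|,c_*/L\big)^{-\alpha/2}.
\label{omega}
\end{equation}
Both $\hat\bC_L$ and $\omega_L$ increase with $L$. The Cameron--Martin norm of $\psi_L$ therefore satisfies
\begin{equation}
\|h\|_L^2\le C\sum_{j=0}^dL^{2j-\alpha}\int|\nabla^jh|^2 .
\label{CMnorm}
\end{equation}

\subsection{Multiplication by a slowly varying function}

The definition of $\omega_L$ gives $|\omega_L(k+k')/\omega_L(k)-1|\le(1+L|k'|/c_*)^{\alpha/2}-1$. Let $\zeta(x)=z(x/\ell)$, where $z$ is smooth and either periodic or compactly supported. Summing this bound over the Fourier modes of $\zeta$ gives, in operator norm on $L^2(\R^d)$ and for $\ell\ge L$,
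\begin{equation}
\big\|\omega_L\,\zeta\,\omega_L^{-1}-\zeta\big\|\le C_z\,L/\ell .
\label{commutator}
\end{equation}

\section{Functions with a small derivative of high order are flat or avoid given values}
\label{app_flat}

Given $\Gamma$ and $\Lambda$, there are a multiple $\Gamma'$ of $\Gamma$ and $\delta>0$ with the following property. If $h$ is smooth on a cube of side $\Gamma'$ and $\int|\nabla^{2d}h|^2\le\delta$ on this cube, then at least one of two statements holds.

(i) On each subcube of side $\Gamma$, $h$ is within $1/\Gamma$ of a constant in the $C^d$ norm.

(ii) For any set of at most $n$ complex numbers, $h$ is within $\Lambda$ of this set on a fraction at most $1/\Gamma$ of the cube.

Indeed, the Poincar\'e and Sobolev inequalities provide a polynomial $h_0$ of degree less than $2d$ with $\|h-h_0\|_{C^d}\le C_{\Gamma'}\sqrt\delta$. Once $\Gamma'$ is fixed, we choose $\delta$ so that this is at most $1/(2\Gamma)$.

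The Remez inequality \cite{Remez} bounds the maximum modulus of a polynomial on a cube by a multiple of its supremum on any measurable subset. The multiple depends only on the dimension, the degree and the volume fraction of the subset.

If (ii) fails, then $h_0$ stays in an interval of length $2\Lambda+1$ on a fraction at least $1/(n\Gamma)$ of the cube. Its oscillation on the whole cube is thus bounded independently of $\Gamma'$. After rescaling to the unit cube, equivalence of norms shows that its derivatives of order $j\ge1$ are $O(\Gamma'^{-j})$. So (i) holds when $\Gamma'$ is large enough.

\end{document}
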